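\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\toba}{\mathscr B}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\rad}{\mathfrak r}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cyc}{\mathfrak C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\qt}{\widetilde q}
\newcommand{\ot}{\otimes}
\newcommand{\GK}{\operatorname{GKdim}}
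\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ydG}{{}^{\ku\Gamma}_{\ku\Gamma}\mathcal{YD}}
\newcommand{\wv}[1]{\overset{#1}{\circ}}
\newcommand{\bv}[1]{\overset{#1}{\bullet}}
\newcommand{\ed}[1]{\overset{#1}{\text{------}}}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1.} \emph{#2}\smallbreak}

\begin{document}

\title[Nichols algebras and contragredient Lie superalgebras]{Nichols algebras with finite Gelfand-Kirillov dimension and contragredient Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Nichols algebra of a connected braided vector space over an abelian group has finite Gelfand-Kirillov dimension, assuming that there are at least four components, all of dimension at most two. The rank may be infinite and pale blocks are allowed. The answer is given by a finite-dimensional contragredient Lie superalgebra and a family of its simple modules. In particular we correct the known classifications for blocks and points, in finite and in infinite rank: blocks can be joined along any Dynkin diagram of finite type.
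\end{abstract}

\maketitle

\section{Introduction}

Nichols algebras with finite Gelfand-Kirillov dimension, $\GK$ for short, are the starting point of the classification of pointed Hopf algebras of polynomial growth by the lifting method \cite{AS}. Their classification is open even over abelian groups; see \cite{AHV} for a recent account.

Fix an algebraically closed field $\ku$ of characteristic $0$ and a Yetter-Drinfeld module $V$ over an abelian group. We ask whether $\GK\toba(V)$ is finite. For finite-dimensional $V$ of diagonal type, the answer is given by Heckenberger's list \cite{H}, thanks to a theorem of Angiono and Garc\'ia Iglesias \cite{AG}. For sums of blocks and points, Andruskiewitsch, Angiono and Heckenberger stated a classification in finite rank in \cite{AAH1}, and extended it to infinite rank in the main theorem of \cite{AAH2}. Pale blocks have been treated when $\dim V\le 4$ \cite{AAH1,AAM}.

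Both classifications for blocks and points rest on \cite[Theorem 6.1]{AAH1}, according to which $\GK\toba(V)=\infty$ as soon as two blocks are joined by an edge. That statement is false. Example \ref{ex:A2}, which can be checked in a few lines, has two joined Jordan blocks and $\GK\le 6$.

We prove the correct classification, for a larger class: the components of $V$ are points, blocks or pale blocks of dimension two, and there may be infinitely many of them. When the two-dimensional components interact weakly with everything, they define a contragredient Lie superalgebra $\g=\n_-\oplus\mathfrak h\oplus\n$, and each point $i$ defines a simple $\g$-module $L_i$. The sum $\widetilde V$ of the $L_i$ has a braiding of diagonal type, and we show in Theorem \ref{thm:structure} that
\[
\toba(V)\simeq\toba(\widetilde V)\ot U(\n)\ot U(\n_-)^*
\]
as graded vector spaces. Proposition \ref{prop:nonweak} says that finite $\GK$ forces weak interaction once there are four components. Together they give our main result, Theorem \ref{thm:main}, which decides whether $\GK\toba(V)$ is finite and computes it. Theorem \ref{thm:blocks} is the resulting list for blocks and points in every rank; Remark \ref{rem:compare} compares it with \cite{AAH1,AAH2}. Finally, we find all finitely generated Nichols algebras over abelian groups, beyond diagonal type, that are domains with finite $\GK$.

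We use no classification result from \cite{AAH1,AAH2,AAM}, but we owe two techniques to \cite{AAH1}: splitting off the blocks, and filtering $\toba(V)$ to reach diagonal type. Steps 1 and 2 of Theorem \ref{thm:structure} extend computations made there for unjoined blocks. Andruskiewitsch and Pe\~na Pollastri found $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$ in the doubles of the Jordan and super Jordan planes \cite{AP1,AP2}; these are the rank one instances of our $\g$. The factor $U(\n)\ot U(\n_-)^*$ is modelled on bicrossproducts \cite[Chapter 6]{M}, and Jordanian deformations are known to arise as limits of standard ones \cite{AKS}.

The general problem remains open. We do not treat pale blocks of dimension $\geq 3$, nor pale blocks with non-weak interaction when there are at most three components.

\section{Preliminaries}

\subsection{Conventions}
We write $\G_N'$ for the set of primitive $N$-th roots of $1$ and $\G_\infty$ for the group of all roots of $1$. The letter $\omega$ always denotes an element of $\G_3'$. See \cite{AS} for Nichols algebras and \cite{KL} for $\GK$. Results of \cite{AAH1} are numbered as in its preprint version.

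Given a set $I$, let $Q$ be the free abelian group with basis $(\alpha_i)_{i\in I}$, and let $\Gamma=\{g_\beta:\beta\in Q\}$ be the same group written multiplicatively, with $g_i=g_{\alpha_i}$. We consider $V=\oplus_{i\in I}V_i\in\ydG$, where $V_i$ is finite-dimensional and of degree $g_i$. Then $\toba(V)$ is $Q$-graded. The \emph{height} of $\beta\in Q$ is the sum of its coordinates. For $F\subseteq I$ we put $V_F=\oplus_{i\in F}V_i$.

\subsection{Growth}
If $I$ is finite, then $\GK\toba(V)$ is the degree of growth of the Hilbert series. In particular it is infinite when this series dominates $\prod_{n\ge1}(1+t^n)$, an argument that goes back to \cite{R}. In general, as in \cite[\S 3]{AAH2},
\begin{equation}\label{eq:sup}
\GK\toba(V)=\sup\{\GK\toba(V_F): F\subseteq I\text{ finite}\}.
\end{equation}

\begin{lemma}\label{lem:degeneration}
Let $(c_p)$ be a family of braidings on a finite-dimensional space $V$, depending rationally on $p\in\ku$ and defined at $p_0$. For each $n$, we have $\dim\toba^n(V,c_{p_0})\le\dim\toba^n(V,c_p)$ for all but finitely many $p$.
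\end{lemma}

\begin{proof}
These dimensions are the ranks of the quantum symmetrizers, and a minor that is not zero at $p_0$ has finitely many zeros.
\end{proof}

\subsection{Derivations and splitting}
Assume that $I$ is finite. For $f\in V^*$ let $\partial_f=(f\ot\id)\Delta^{1,n-1}$ on $\toba^n(V)$. An element of positive height that is killed by all $\partial_f$ is zero. If $u$ has degree $\beta$, then
\begin{equation}\label{eq:leibniz}
\partial_f(uu')=\partial_f(u)u'+u\,\partial_{f\circ g_\beta}(u'),\qquad \partial_f(g\cdot u)=g\cdot\partial_{f\circ g}(u).
\end{equation}
For $v\in V_k$ we have $\ad v(u)=vu-(g_k\cdot u)v$, and therefore
\begin{equation}\label{eq:ad}
\partial_f(\ad v(u))=\ad v(\partial_{f\circ g_k}u)+f(v)\,u-f(g_\beta\cdot v)\,g_k\cdot u.
\end{equation}

Let $V=U\oplus W$, where $U$ and $W$ are sums of components. Put $H=\toba(W)\#\ku\Gamma$ and $K^1=\ad\toba(W)(U)$. Then $K^1$ is a Yetter-Drinfeld module over $H$, with the adjoint action and the coaction $\delta$ induced by $\Delta$ and the projection onto $H$. By \cite[Proposition 8.6]{HS},
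\begin{equation}\label{eq:split}
\toba(V)\simeq\toba(K^1)\#\toba(W).
\end{equation}
By \eqref{eq:ad}, the $\partial_f$ with $f\in U^*$ vanish on $K^1$ in heights $\geq 2$. So only those with $f\in W^*$ are needed to decide whether such an element is zero.

\subsection{Contragredient Lie superalgebras}\label{subsec:lie}
We recall some standard facts \cite{K,HoS}. Let $J$ be a set with a parity $j\mapsto|j|\in\Z/2$, and let $(b_{jk})_{j,k\in J}$ be any matrix. Let $\widetilde\g$ be the Lie superalgebra generated by $e_j,f_j$ of parity $|j|$ and even $h_j$, with relations
\begin{align*}
[h_j,h_k]&=0,& [h_j,e_k]&=b_{jk}e_k,& [h_j,f_k]&=-b_{jk}f_k,& [f_j,e_k]&=-\delta_{jk}h_j.
\end{align*}
It is graded by $\deg e_j=\alpha_j=-\deg f_j$, and $\widetilde\g=\widetilde\n_-\oplus\mathfrak h\oplus\widetilde\n$, where $\mathfrak h$ has basis $(h_j)$. The largest graded ideal meeting $\mathfrak h$ trivially is a sum of ideals $\rad_-\subseteq\widetilde\n_-$ and $\rad_+\subseteq\widetilde\n$, which vanish in heights $\pm1$. The quotient is denoted by $\g=\n_-\oplus\mathfrak h\oplus\n$. We have $\dim\n_\beta=\dim(\n_-)_{-\beta}$. An element of $\n$ of height $\ge2$ that is killed by all $\ad f_j$ is zero, and symmetrically for $\n_-$.

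For $\lambda\in\ku^J$ there is a unique graded $\widetilde\g$-module $L(\lambda)$ generated by an even vector $v$, such that $h_jv=\lambda_jv$ and the common kernel of the $f_j$ is $\ku v$. It is a $\g$-module. The action of $\g$ on $\oplus_\lambda L(\lambda)$ is faithful, since its kernel is a graded ideal meeting $\mathfrak h$ trivially.

If $J=\{j\}$ and $b_{jj}=2$, then $\g$ is $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$. In this case $L(\lambda)$ is finite-dimensional exactly when $-\lambda\in\N_0$, respectively $-\lambda\in2\N_0$, and then its dimension is $1-\lambda$.

\section{Diagonal type}

The diagram of a braiding matrix $(q_{ab})$ has vertices labelled $q_{aa}$, and an edge labelled $\qt_{ab}=q_{ab}q_{ba}$ between $a\neq b$ when $\qt_{ab}\ne1$. In finite rank, the Nichols algebra has finite $\GK$ if and only if its root system is finite \cite{AG}, that is, if and only if the components of the diagram are single vertices or appear in the list of \cite{H}. The Hilbert series is then a finite product over the positive roots, and $\GK$ is the number of positive roots whose label is $1$ or lies outside $\G_\infty$.

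Two vertices $a\ne b$ are \emph{twins} if $q_{aa}=q_{bb}$, $\qt_{ab}=q_{aa}^2$, and $\qt_{ak}=\qt_{bk}$ for every other vertex $k$. To \emph{double} a vertex is to add a twin of it.

\begin{table}[ht]
\caption{Diagrams whose black vertex can be doubled; $r\neq 0,\pm1$.}\label{tab:twins}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|cl|cl|}
\hline
T1 & $\bv{\omega}$ & T5 & $\bv{-1}\ed{r^{-1}}\wv{r}$\\
T2 & $\bv{\omega}\ed{\omega^2}\wv{-1}$ & T6 & $\bv{-1}\ed{\omega}\wv{\omega^2}\ed{\omega}\wv{\omega^2}$\\
T3 & $\bv{-1}\ed{\omega}\wv{-1}$ & T7 & $\bv{-1}\ed{\omega}\wv{\omega^2}\ed{\omega^2}\wv{\omega}$\\
T4 & $\bv{-1}\ed{\omega}\wv{-\omega}$ & T8 & $\bv{-1}\ed{-1}\wv{-1}\ed{-1}\wv{-1}\cdots$, $n$ vertices, $2\le n\le\infty$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:twins}
Let $\cE$ be a diagram all of whose finite subdiagrams have finite root systems.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
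\item A vertex labelled $1$ is isolated.
\item If $q_{aa}=q$, $q_{bb}=-q$ and $\qt_{ab}=q^2$, then $q=\pm1$.
\item If $\cE$ is connected and has twins, then it is obtained by doubling the black vertex of a diagram in Table \ref{tab:twins}. This gives its only pair of twins, except that the three leaves of $D_4$, the double of {\rm T8} with $n=3$, are pairwise twins.
\end{enumerate}
The doubled diagrams have $\GK=0$, except for {\rm T5} with $r\notin\G_\infty$, where $\GK=2$.
\end{lemma}

\begin{proof}
Part (a) is visible in the list of \cite{H}. Take two vertices labelled $q$ and $\pm q$, joined by $q^2\neq1$. Finiteness of the root system forces $q\in\G_\infty$. The pair is then of Cartan type, with entries $2-\ord q$ and $2-\ord(\pm q)$. This is of finite type only for the sign $+$ and $q\in\G_3'$. Hence (b) holds, and twins in a connected diagram are labelled $-1$ or $\omega$.

The rest is read from the tables of \cite{H}; we use the names in \cite{AA}. By \cite[\S4]{H} there are no cycles of length four, with or without chords, so twins have at most one common neighbour. The connected diagrams with twins are as follows.
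\begin{itemize}[leftmargin=*]
\item Rank $2$: Cartan type $A_2$ at $\omega$, which gives T1.
\item Rank $3$: Cartan type $A_3$ at $-1$; super type $A(1|1)$, which gives T5; and three of the four diagrams of type $\g(2,3)$, which give T2, T3 and T4. The last two are exchanged by reflecting at both twins.
\item Rank $4$: Cartan type $D_4$ at $-1$, and two diagrams of type $\g(3,3)$, which give T6 and T7.
\item Rank $\ge5$: Cartan type $D$ at $-1$.
\end{itemize}
An infinite $\cE$ is the union of its finite connected subdiagrams containing the twins, so it is $D_\infty$ at $-1$. In all these diagrams the labels of the positive roots lie in $\G_\infty-\{1\}$, except possibly for two roots labelled $r^{\pm1}$ in type $A(1|1)$.
\end{proof}

\section{Decompositions with components of dimension at most two}

\subsection{A class of braided vector spaces}\label{subsec:class}
Let $I=J\sqcup P$ with $J\ne\emptyset$. Fix non-zero scalars $(q_{ik})_{i,k\in I}$ and a matrix $(b_{jk})_{j\in J,k\in I}$ without zero rows. Let $V_i=\ku x_i$ for $i\in P$ and $V_j=\ku x_j\oplus\ku y_j$ for $j\in J$, with
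\begin{equation}\label{eq:action}
g_k\cdot x_i=q_{ki}x_i,\qquad g_k\cdot y_j=q_{kj}(y_j+b_{jk}x_j),\qquad i,k\in I,\ j\in J.
\end{equation}
Any direct sum of Yetter-Drinfeld modules of dimension $\le2$ over an abelian group has either a braiding of this form or one of diagonal type.

The $V_i$, $i\in P$, are the \emph{points}. We call $V_j$, $j\in J$, a \emph{pale block} if $b_{jj}=0$ and a \emph{block} otherwise. For a block we rescale $x_j$ so that $b_{jj}=2$. It is a \emph{Jordan block} if $q_{jj}=1$ and a \emph{super Jordan block} if $q_{jj}=-1$. The classifications in \cite{AAH1,AAH2} concern the case when every $V_j$ is of one of these two kinds. The ghost between $j$ and $k$ used there is $-b_{jk}$, respectively $-b_{jk}/2$.

Put $\qt_{ik}=q_{ik}q_{ki}$, also for $i=k$, and $b_{ik}=0$ for $i\in P$. For $i\ne k$ write $i\sim k$ if $c^2\ne\id$ on $V_i\ot V_k$, that is, if $(\qt_{ik},b_{ik},b_{ki})\ne(1,0,0)$. We call $V$ \emph{connected} if the resulting graph on $I$ is connected, and \emph{weak} if
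\[
\qt_{jk}=1\qquad\text{for all }j\in J,\ k\in I.
\]

Let $\bq$ be the bicharacter of $Q$ with $\bq(\alpha_i,\alpha_k)=q_{ik}$, and define $\beta(h_j)$, linearly in $\beta \in Q$, by $\alpha_k(h_j)=b_{jk}$. Let $\partial_i$ and $\partial_j'$ be the derivations attached to the coordinates $x_i^*$ and $y_j^*$. Note that
\begin{align*}
x_j^*\circ g_\beta&=\bq(\beta,\alpha_j)\big(x_j^*+\beta(h_j)y_j^*\big),& y_j^*\circ g_\beta&=\bq(\beta,\alpha_j)y_j^*.
\end{align*}

A twist by a bicharacter of $\Gamma$ replaces $(q_{ik})$ by any matrix with the same $q_{ii}$ and $\qt_{ik}$, and keeps $(b_{jk})$. It only multiplies the homogeneous parts of the product and coproduct of $\toba(V)$ by non-zero scalars. We twist freely.

\begin{example}\label{ex:A2}
Let $I=J=\{1,2\}$ and let $(b_{jk})$ be the Cartan matrix of type $A_2$. Let $g_k$ act on $V_j=\ku^2$ by $T_p^{\,b_{jk}}$, where
\[
T_p=\begin{pmatrix}p&1\\0&p^{-1}\end{pmatrix}.
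\]
If $p\notin\G_\infty$, then $V_j$ has a basis of eigenvectors $v_j^{\pm}$ of $T_p$, with eigenvalues $p^{\pm1}$, and $c(v_j^s\ot v_k^{s'})=p^{s'b_{jk}}v_k^{s'}\ot v_j^s$. This is Cartan type $A_2\times A_2$, with Hilbert series $(1-t)^{-4}(1-t^2)^{-2}$. At $p=1$ we have two Jordan blocks with $c^2\neq\id$ on $V_1\ot V_2$, both ghosts being $1$. By Lemma \ref{lem:degeneration}, their Nichols algebra has $\GK\le6$.
\end{example}

\subsection{Weak interaction}
Let $V$ be weak. Define a parity on $J$ by $q_{jj}=(-1)^{|j|}$, and let $\g$ be the Lie superalgebra of $(b_{jk})_{j,k\in J}$. For $i\in P$ put
\[
L_i=L\big((b_{ji})_{j\in J}\big),
\]
with its generator $v_i$ placed in degree $\alpha_i$. Let $\widetilde V=\oplus_{i\in P}L_i$, with the braiding $c(u\ot u')=\bq(\deg u,\deg u')\,u'\ot u$. In a homogeneous basis, its diagram has
\begin{equation}\label{eq:labels}
q_{uu}=(-1)^{|u|}q_{ii},\qquad \qt_{uu'}=\qt_{ik},\qquad u\in L_i,\ u'\in L_k.
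\end{equation}

\begin{theorem}\label{thm:structure}
If $V$ is weak and $I$ is finite, then there is an isomorphism of $Q$-graded vector spaces
\[
\toba(V)\simeq\toba(\widetilde V)\ot U(\n)\ot U(\n_-)^*,
\]
where $*$ denotes the graded dual.
\end{theorem}

\begin{proof}
Put $|i|=0$ for $i\in P$. After a twist, $q_{jk}=q_{kj}=(-1)^{|j||k|}$ for $j\in J$, $k\in I$. We apply \eqref{eq:split} with $W=V_J$ and $U=V_P$. Steps 1 and 2 identify $K^1$, and Steps 3 to 5 identify $\toba(W)$.

\step{1}{For $i\in P$ we have $\ad\toba(W)(x_i)\simeq L_i$, where $\ad x_j$ acts by $0$ and $\ad y_j$ acts by $e_j$.}

Let $L^n$ be the span of the elements $\ad y_{j_1}\cdots\ad y_{j_n}(x_i)$, and $L^{-1}=0$. We claim that every $u\in L^n$ of degree $\beta$ satisfies
\begin{align*}
g_k\cdot u&=\bq(\alpha_k,\beta)u,&\partial_j'u&=0,&\partial_ju&\in L^{n-1},&\ad x_j(u)&=0
\end{align*}
for $k\in I$, $j\in J$. The first three assertions are clear for $n=0$. Assume them for $n$, and the fourth for $n-1$. In \eqref{eq:ad} with $v=x_j$ and $f\in W^*$, the first term vanishes by induction and the other two cancel because $V$ is weak. So $\ad x_j(u)=0$, which also gives the first assertion for $n+1$. The second and third follow from \eqref{eq:ad} with $v=y_k$:
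\begin{align*}
\partial_j'(\ad y_k(u))&=0,\\
\partial_j(\ad y_k(u))&=(-1)^{|j||k|}\ad y_k(\partial_ju)-\delta_{jk}\beta(h_j)u.
\end{align*}
Thus $\ad\toba(W)(x_i)=\oplus_nL^n$ is a $\widetilde\g$-module, with $e_j=\ad y_j$, $f_j=\partial_j$ and $h_ju=\beta(h_j)u$. It is generated by $x_i$, and the common kernel of the $f_j$ is $\ku x_i$. So it is $L_i$.

\step{2}{The braided vector space $K^1$ is $\widetilde V$.}

The ideal $\mathcal I$ of $H$ generated by the $x_j$, $j\in J$, kills $K^1$ by Step 1. So it is enough to show that $\delta(u)\equiv g_\beta\ot u$ modulo $\mathcal I\ot K^1$, for $u$ of degree $\beta$. This holds for $u=x_i$. If it holds for $u$, then the Yetter-Drinfeld condition gives
\[
\delta(\ad y_k(u))\equiv g_kg_\beta\ot\ad y_k(u)+\big(y_kg_\beta-\bq(\alpha_k,\beta)g_\beta y_k\big)\ot u.
\]
The last term is congruent to $0$, since $g_\beta y_k\equiv\bq(\beta,\alpha_k)y_kg_\beta$ and $V$ is weak.

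\step{3}{There is an algebra map $\psi:U(\n)\to\toba(W)$ with $\psi(e_j)=y_j$.}

We regard $\toba(W)$ as a superalgebra, $V_j$ having parity $|j|$, and write $[\ ,\ ]$ for the ordinary supercommutator. By \eqref{eq:leibniz}, for $u$ of degree $\beta$,
\begin{equation}\label{eq:super}
\begin{aligned}
\partial_j'[y_k,u]&=(-1)^{|j||k|}[y_k,\partial_j'u],\\
\partial_j[y_k,u]&=(-1)^{|j||k|}\big([y_k,\partial_ju]+b_{jk}\,y_k\,\partial_j'u\big)-\delta_{jk}\beta(h_j)u.
\end{aligned}
\end{equation}
Define $\psi$ first on the free Lie superalgebra $\widetilde\n$. For $E\in\widetilde\n$ of height $\ge2$ we claim that
\[
\partial_j'\psi(E)=0,\qquad\partial_j\psi(E)=\psi([f_j,E]).
\]
For $E=[e_k,e_l]$, both sides of the second equality are $(-1)^{|j||k|}\delta_{jl}b_{jk}y_k-\delta_{jk}b_{jl}y_l$. The rest follows from \eqref{eq:super} by induction. A second induction on the height now shows that $\psi(\rad_+)=0$.

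\step{4}{Let $C$ be the smallest subalgebra of $\toba(W)$ that contains the $x_j$ and is stable under all $[y_k,-]$. Then $C\simeq U(\n_-)^*$.}

By \eqref{eq:leibniz} and \eqref{eq:super}, the $\partial_j'$ vanish on $C$ and the $\partial_j$ restrict to superderivations of $C$. Moreover $\widetilde\g$ acts on $C$ by superderivations, through $e_k=[y_k,-]$ and $f_j=\partial_j$. The invariants of the ideal $\rad_-$ form a subalgebra stable under the $e_k$, which contains the $x_j$ for reasons of degree. So $\rad_-$ acts by zero, and we obtain a map of graded superalgebras
\[
\phi:C\to U(\n_-)^*,\qquad\phi(u)(F)=\varepsilon(F\cdot u).
\]
It is injective, because the common kernel of the $\partial_j$ in $C$ is $\ku$.

The space of primitive elements of $U(\n_-)$ is $\n_-$. Hence $\n_-^*$ is the augmentation ideal of $U(\n_-)^*$ modulo its square. To prove that $\phi$ is onto, it therefore suffices to show that a homogeneous $F\in\n_-$ with $\varepsilon(F\cdot C)=0$ is zero. In height $-1$ this follows from $f_j\cdot x_j=1$. In lower heights, each $[e_k,F]$ has the same property as $F$, since $e_k\cdot C\subseteq C\cap\ker\varepsilon$. By induction all $[e_k,F]$ vanish, so $F=0$.

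\step{5}{The map $\mu:U(\n)\ot C\to\toba(W)$, $a\ot u\mapsto\psi(a)u$, is bijective.}

The image is stable under right multiplication by the $x_j$ and the $y_j$, so $\mu$ is onto. Let $\pi:\toba(W)\to\overline{\toba}$ be the quotient by the Hopf ideal generated by the $x_j$. As $\Gamma$ acts on $\overline{\toba}$ by signs, $\overline{\toba}$ is a Hopf superalgebra and $\pi\psi$ is a surjective Hopf map.

Given $\lambda\in\ku^J$, adjoin to $W$ a point $i$ with $q_{ij}=q_{ji}=1$ and $b_{ji}=\lambda_j$. By Step 1, $\overline{\toba}$ acts on $L(\lambda)$, with $y_j$ acting by $e_j$. Since $\g$ acts faithfully on $\oplus_\lambda L(\lambda)$, the map $\pi\psi$ is injective on $\n$, hence injective. So we may identify $\overline{\toba}$ with $U(\n)$.

The coaction $\rho=(\pi\ot\id)\Delta$ is an algebra map into the super tensor product $U(\n)\ot\toba(W)$, with $\rho(x_j)=1\ot x_j$ and $\rho(y_j)=e_j\ot1+1\ot y_j$. Hence $\rho(u)=1\ot u$ for $u\in C$, and $\mu$ is a map of $U(\n)$-comodules. As $U(\n)$ is connected, a non-zero kernel would meet the space of coinvariants $1\ot C$. But $\mu$ is injective there.
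\end{proof}

For $F\subseteq I$, the objects $\n$ and $L_i$ attached to $V_F$ are the parts of those attached to $V$ whose degrees are supported in $F$. We denote them by $\n_F$ and $L_{i,F}$.

\begin{coro}\label{cor:GK}
Let $V$ be weak. If $\GK\toba(V)<\infty$, then $\n_F$ and the $L_{i,F}$ are finite-dimensional for every finite $F$. Whenever they are finite-dimensional,
\begin{equation}\label{eq:GK}
\GK\toba(V)=2\dim\n_{\bar0}+\GK\toba(\widetilde V).
\end{equation}
\end{coro}

\begin{proof}
By \eqref{eq:sup} we may assume that $I$ is finite. If $\n$ or $L_i$ is infinite-dimensional, then it has a non-zero element in every positive height. The ordered square-free monomials in these elements are linearly independent in $U(\n)$, respectively in $\toba(\widetilde V)$. So the Hilbert series of $\toba(V)$ dominates $\prod(1+t^n)$. Otherwise \eqref{eq:GK} follows from Theorem \ref{thm:structure} and the PBW theorem.
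\end{proof}

\subsection{Non-weak interaction}
Let $\cF_n\subseteq\toba(V)$ be the span of the monomials with at most $n$ letters from $\{y_j:j\in J\}$. The associated graded $R$ is a Hopf algebra in $\ydG$, and $g_\gamma$ acts on $R_\beta$ by $\bq(\gamma,\beta)$. Choose a homogeneous basis of the primitive elements of $R$ that includes the classes of the $x_i$ and the $y_j$. Let $\cE$ be its diagram, and let $m(\beta)$ be the number of vertices of degree $\beta$. Vertices of the same degree are twins.

Let $E$ be the span of finitely many vertices. In the graded Hopf algebra associated with the coradical filtration of $R$, the subalgebra generated by $E$ is $\toba(E)$, cf. \cite{AS}. Thus $\dim\toba(E)_\beta\le\dim\toba(V)_\beta$ for all $\beta$. Consequently \emph{Lemma \ref{lem:twins} applies to $\cE$ when $\GK\toba(V)<\infty$}. We now exhibit some vertices of $\cE$.

\begin{lemma}\label{lem:primitives}
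\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item If $k\sim l$ and $\qt_{kl}=1$, then $m(\alpha_k+\alpha_l)\ge1$. If also $k,l\in J$, then $m(\alpha_k+\alpha_l)\ge2$.
\item If $F$ is finite, $V_F$ is weak and $i\in F\cap P$, then $m(\beta)\ge1$ for every degree $\beta$ of $L_{i,F}$.
\item If $V_j$ is a super Jordan block, then $m(2\alpha_j)\ge1$. If also $z\in P$, $\qt_{jz}=-1$ and $b_{jz}\ne-2$, then $m(2\alpha_j+\alpha_z)\ge1$.
\item Let $j\in J$ and $z,w\in P$ satisfy $q_{zz}=q_{ww}=\qt_{jz}=\qt_{zw}=-1$, $\qt_{jw}=1$ and $b_{jw}=0\neq b_{jz}$. Then $m(\alpha_j+2\alpha_z+\alpha_w)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a splitting \eqref{eq:split}, the map $\id\ot\varepsilon$ fixes $K^1$ and sends $ava'$ to $\varepsilon(a')\ad a(v)$, for $a,a'\in\toba(W)$ and $v\in U$. Hence
\begin{equation}\label{eq:filtration}
\begin{gathered}
K^1\cap\cF_n\text{ is spanned by the elements }\ad w_1\cdots\ad w_s(v),\\
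\text{in basis vectors $w_t\in W$, $v\in U$, with at most $n$ letters $y$.}
\end{gathered}
\end{equation}

(a) In height $2$, the kernel of $R\to\toba(R^1)$ consists of primitive elements. Comparing the ranks of $1+c$, we see that in degree $\alpha_k+\alpha_l$ its dimension is the rank of $c^2-\id$ on $V_k\ot V_l$. By \eqref{eq:action} this rank is $2$ if $k,l\in J$, and $1$ otherwise.

(b) We use Step 1 of Theorem \ref{thm:structure}. The class in $R$ of $\ad y_{j_1}\cdots\ad y_{j_n}(x_i)$ is primitive, because the braided commutator of two primitive elements with trivial double braiding is primitive. Moreover $L^n\cap\cF_{n-1}=0$ by \eqref{eq:filtration}, since the $\ad x_j$ act by zero.

(c) The rank of $1+c$ on $V_j\ot V_j$ is $3$, while $\dim\Lambda^2V_j=1$. So the first claim follows as in (a). For the second, twist so that $q_{jz}=-1$, $q_{zj}=1$. Put $b=b_{jz}$, $X=\ad x_j$, $Y=\ad y_j$, and $G=-(-1)^ng_j$ in degree $n\alpha_j+\alpha_z$. Then $Gx_z=x_z$, $GX=XG$ and $GY=(Y+2X)G$. In that degree \eqref{eq:ad} reads
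\begin{align*}
\partial_jX&=-X(\partial_j+2\partial_j')+1+G,&\partial_j'X&=-X\partial_j',\\
\partial_jY&=-Y(\partial_j+2\partial_j')+(b+2n)G,&\partial_j'Y&=-Y\partial_j'+1+G.
\end{align*}
Let $u_1=Xx_z$ and $u_2=Yx_z$. We obtain
\[
\begin{array}{c|ccccc}
&u_1&u_2&Xu_2&Yu_1&Yu_2\\\hline
\partial_j&2x_z&bx_z&2u_2-(b+2)u_1&-2u_2+(b+2)u_1&-2u_2+2(b+2)u_1\\
\partial_j'&0&2x_z&-2u_1&2u_1&2u_1
\end{array}
\]
Also $Xu_1=0$, as $x_j^2=0$. Since $b\ne-2$, we see that $Yu_2$ is not a multiple of $Yu_1=-Xu_2$. So $Yu_2\notin\cF_1$ by \eqref{eq:filtration}. Its class in $R$ is the braided commutator of the primitive elements $y_j^2$ and $x_z$, whose double braiding is trivial.

(d) Put $Z=\ad x_z$, $T=\ad x_w$, and define $N$ by $Ny_j=b_{jz}x_j$, $Nx_j=0$. For $v\in V_j$, formula \eqref{eq:ad} and $Z^2=0$ give successively $Tv=0$ and
\begin{align*}
\partial_zZv&=2v+Nv,&\partial_zTZv&=0,&\partial_zZTZv&=-TZNv,\\
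\partial_wZv&=0,&\partial_wTZv&=2Zv,&\partial_wZTZv&=0.
\end{align*}
Thus $ZTZx_j=0$ and $u:=ZTZy_j\neq0$. By \eqref{eq:filtration} with $W=V_z\oplus V_w$, we get $u\notin\cF_0$. Now $\Delta(u)-u\ot1-1\ot u$ lies in $\toba(W)^+\ot K^1$. Its right-hand factors are spanned by iterated derivatives of $u$, which lie in $\cF_0$. So it belongs to $\cF_0\ot\cF_0$, and the class of $u$ is primitive.
\end{proof}

Let $\cyc_1$ consist of a super Jordan block $j$ and a point $z$, with $q_{zz}=\qt_{jz}=-1$ and $b_{jz}=-2$. Adding a point $w$ with $\qt_{jw}=1$, we define
\begin{align*}
\cyc_2&:\ q_{ww}=\qt_{zw}=-1,\ b_{jw}=0;&\cyc_2'&:\ q_{ww}=\qt_{zw}=1,\ b_{jw}=-2.
\end{align*}
Of these three, $\cyc_1$ and $\cyc_2$ appear in \cite{AAH1}.

\begin{lemma}\label{lem:cyclops}
The Nichols algebras of $\cyc_1$, $\cyc_2$ and $\cyc_2'$ have $\GK\le6$.
\end{lemma}

\begin{proof}
Let $g_j$ fix the points, let $g_j$ and $g_z$ act on $V_j$ by $T_p$ and $T_p^{-1}$, and let $q_{zz}=-1$. We complete this to two families:
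\begin{itemize}[leftmargin=*]
\item $g_w$ is the identity on $V_j$, $q_{ww}=p$ and $\qt_{zw}=p^{-1}$;
\item $g_w$ acts on $V_j$ by $pT_p^{-1}$, $q_{ww}=p^{-2}$ and $\qt_{zw}=1$.
\end{itemize}
At $p=-1$ these are $\cyc_2$ and $\cyc_2'$, up to twist. For $p\notin\G_\infty$ they are of diagonal type, with $V_j\oplus V_z$ giving $\wv{p}\ed{p^{-1}}\wv{-1}\ed{p}\wv{p^{-1}}$. The vertex $w$ is joined to the middle vertex by $p^{-1}$ in the first family, and to the right one by $p^2$ in the second. Both are diagrams of $\mathfrak{osp}(4|4)$, with simple roots
\[
\{\delta_1-\delta_2,\ \delta_2-\epsilon_1,\ \epsilon_1\pm\epsilon_2\}\quad\text{and}\quad\{\epsilon_1-\epsilon_2,\ \epsilon_2-\delta_1,\ \delta_1-\delta_2,\ 2\delta_2\}.
\]
There are six even positive roots, and the Hilbert series do not depend on $p\notin\G_\infty$. Now apply Lemma \ref{lem:degeneration}.
\end{proof}

\begin{prop}\label{prop:nonweak}
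Let $V$ be connected and not weak, with $\GK\toba(V)<\infty$. Then $J$ has a single element $j$, and $|I|\le3$. If $V_j$ is a Jordan or super Jordan block, then $V$ is $\cyc_1$, $\cyc_2$ or $\cyc_2'$.
\end{prop}

\begin{proof}
Choose $j\in J$ with $\qt_{jk}\neq1$ for some $k\in I$. The twins $x_j,y_j$ lie in one connected component $\cZ$ of $\cE$. By Lemma \ref{lem:twins}, $q_{jj}\in\{-1\}\cup\G_3'$, no vertex of $\cZ$ is labelled $1$, and
\begin{equation}\label{eq:notwins}
\text{no two vertices of $\cZ-\{x_j,y_j\}$ are twins.}
\end{equation}
Let $S$ be the component of $j$ in the graph on $I$ whose edges are given by $\qt_{kl}\ne1$. Then $x_i\in\cZ$ for $i\in S$, and $S\cap J=\{j\}$ by \eqref{eq:notwins}.

\step{1}{If $S=I$, then $|I|\le3$.}

Otherwise Lemma \ref{lem:twins} shows that $I$ is a chain $j,z_1,z_2,z_3,\dots$ as in T8. Suppose that $b_{jz_n}\neq0$ for some $n\ge2$. Lemma \ref{lem:primitives}(a) gives a vertex of degree $\alpha_j+\alpha_{z_n}$, labelled $1$. It is joined to $x_{z_3}$ if $n=2$ and to $x_{z_{n-1}}$ if $n>2$, which is impossible. So these entries vanish.

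Next, $b_{jz_1}\ne0$. For a pale block this holds because row $j$ is not zero. For a block, Lemma \ref{lem:primitives}(c) would otherwise give a second neighbour of $x_j$. Now Lemma \ref{lem:primitives}(d) gives a vertex labelled $1$ and joined to $x_{z_3}$, a contradiction.

\step{2}{Let $i\in S$ and $k\notin S$ with $i\sim k$. Then $i=j$, $k\in P$, $q_{kk}=1$, and $\cZ$ is $D_4$ at $-1$, its third leaf having degree $\alpha_j+\alpha_k$.}

We have $\qt_{kl}=1$ for all $l\in S$. By Lemma \ref{lem:primitives}(a) there is a vertex $v$ of degree $\alpha_i+\alpha_k$. Its label is $q_{ii}q_{kk}$, its interaction with $x_l$, $l\in S$, is $\qt_{il}$, and its interaction with $x_k$ is $q_{kk}^2$. In particular $v\in\cZ$.

Suppose that $k\in J$. If $i=j$, then there are two such vertices, against \eqref{eq:notwins}. So $i\in P$. By \eqref{eq:notwins} the twins $x_k,y_k$ are not in $\cZ$, so $q_{kk}=\pm1$. Lemma \ref{lem:twins}(b), applied to $x_i$ and $v$, excludes $-1$. Hence $x_k$ is labelled $1$ and isolated. But then $x_i$ and $v$ are twins, against \eqref{eq:notwins}.

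Therefore $k\in P$, and $i\sim k$ forces $i=j$. If $q_{jj}\in\G_3'$, then $\cZ=\{x_j,y_j,v\}$ is the double of T2 and $q_{jj}q_{kk}=-1$. Then $q_{kk}^2\ne1$ and $x_k\in\cZ$, which is absurd. So $q_{jj}=-1$. Lemma \ref{lem:twins}(b), applied to $x_k$ and $v$, gives $q_{kk}=1$. Thus $x_k$ is isolated, $v$ is a twin of $x_j$, and $\cZ$ is $D_4$.

\step{3}{If $S\ne I$, then $I=\{j,z,k\}$, where $S=\{j,z\}$ and $k$ is as in Step 2.}

By Step 2, $S=\{j,z\}$ and exactly one $k\notin S$ is joined to $S$. If there are more indices, then $k\sim l$ for some $l\notin S$. As $x_k$ is isolated in $\cE$, we have $l\in J$ and $b_{lk}\ne0$. Moreover $q_{ll}^2=1$. Indeed, otherwise $q_{ll}\in\G_3'$, and Step 2 applied to $l$ shows that the set $S$ of $l$ is all of $I$; but this set does not contain $j$.

So $V_F$ is weak for $F=\{j,k,l\}$. In $L_{k,F}$ we have $f_lf_je_je_lv_k=b_{jk}b_{lk}v_k\ne0$, because $b_{jl}=0$. Lemma \ref{lem:primitives}(b) gives a vertex of degree $\alpha_j+\alpha_k+\alpha_l$. It is a fourth neighbour of $x_z$, a contradiction.

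\step{4}{The case of a block.}

Since $q_{jj}\neq 1$, let $V_j$ be a super Jordan block, and let $z$ be the point with $\qt_{jz}\neq1$. By Lemma \ref{lem:primitives}(c) there is a vertex of degree $2\alpha_j$. It is labelled $1$, hence isolated, so $\qt_{jz}=-1$ and $\cZ$ is the double of T8. A vertex of degree $2\alpha_j+\alpha_z$ would be a second neighbour of $x_j$, so $b_{jz}=-2$. Thus $V_j\oplus V_z=\cyc_1$.

Let $w$ be a third index. Then $V_j\oplus V_w$ is weak, with $\g=\mathfrak{osp}(1|2)$, and we use Lemma \ref{lem:primitives}(b). If $w\in S$ and $b_{jw}\ne0$, there is a vertex of degree $2\alpha_j+\alpha_w$. If $w\notin S$ and $b_{jw}\ne-2$, there is one of degree $3\alpha_j+\alpha_w$. Either would be a fourth neighbour of $x_z$. Hence $V$ is $\cyc_2$ or $\cyc_2'$.
\end{proof}

\section{The classification}

\subsection{Admissible braided vector spaces}
Let $V$ be as in \S\ref{subsec:class} and connected. Let $\mathcal X$ be the set of connected components of the diagram of $V_P$.

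\begin{definition}\label{def:admissible}
We call $V$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item $V$ is weak.
\item $J$ is finite, and $\g$ and all the $L_i$ are finite-dimensional.
\item Each $X\in\mathcal X$ has exactly one vertex $i$ with $\dim L_i>1$, and $(X,L_i)$ appears in Table \ref{tab:admissible}, the vertex $i$ being black.
\item The number $\dd(X)$ in Table \ref{tab:admissible} is zero for all but finitely many $X$.
\end{enumerate}
\end{definition}

\begin{table}[ht]
\caption{Components of $V_P$ and their modules.}\label{tab:admissible}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|c|}
\hline
$X$ & $L_i$ & $\dd(X)$\\\hline
$\bv{1}$ & arbitrary & $\dim(L_i)_{\bar0}$\\
$\bv{-1}$ & arbitrary & $\dim(L_i)_{\bar1}$\\
T5 with $r\notin\G_\infty$ & purely even, dimension $2$ & $2$\\
any other diagram of Table \ref{tab:twins} & purely even, dimension $2$ & $0$\\
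$\bv{-1}\ed{-1}\wv{-1}$ & purely even, dimension $3$ & $0$\\
\hline
\end{tabular}
\end{table}

Condition (b) belongs to Lie theory; see \cite{K,HoS} for the classification of finite-dimensional contragredient Lie superalgebras. We spell it out in Theorem \ref{thm:blocks} when there are no pale blocks.

\begin{theorem}\label{thm:main}
Let $V$ be a connected braided vector space as in \S\ref{subsec:class}, with $I$ finite or infinite. Assume that $|I|\ge4$, or else that $V$ is weak. The following are equivalent:
\begin{enumerate}[leftmargin=*,label=\rm(\Roman*)]
\item $\GK\toba(V)<\infty$;
\item $V$ is admissible.
\end{enumerate}
When they hold,
\[
\GK\toba(V)=2\dim\n_{\bar0}+\sum_{X\in\mathcal X}\dd(X).
\]
\end{theorem}

\begin{proof}
Suppose first that (a), (b) and (c) hold. By \eqref{eq:labels}, the diagram of $\widetilde V$ is the disjoint union over $X\in\mathcal X$ of the diagrams of $\widetilde V_X=\oplus_{k\in X}L_k$. In the first two rows of Table \ref{tab:admissible}, $\widetilde V_X$ consists of isolated vertices labelled $\pm1$, of which $\dd(X)$ are labelled $1$. In the other rows it is a doubled diagram, with $\GK=\dd(X)$ by Lemma \ref{lem:twins}. So \eqref{eq:GK} gives the stated formula, whether or not the sum is finite. This proves (II) $\implies$ (I), and reduces the converse to (a), (b) and (c).

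(I) $\implies$ (II): Condition (a) follows from Proposition \ref{prop:nonweak}. By Corollary \ref{cor:GK}, $\dim\n_{\bar0}<\infty$ and $\GK\toba(\widetilde V)<\infty$. So Lemma \ref{lem:twins} applies to $\widetilde V$, which has only finitely many vertices labelled $1$.

If $L_i$ has an odd vector, then $q_{ii}=\pm1$ by \eqref{eq:labels} and Lemma \ref{lem:twins}(b). Hence $L_i$ contains a vertex labelled $1$, and $\{i\}\in\mathcal X$. Let $P'$ be the set of these $i$; it is finite.

We prove (b). By Corollary \ref{cor:GK} it is enough to see that $J$ is finite. Let $J_0$ be the finite set of indices occurring in the degrees of $\n_{\bar0}$. Every $j\in J-J_0$ is odd. It also has $b_{jk}=0$ for all odd $k\in J$, since otherwise $[e_j,e_k]$ would be even and non-zero. As row $j$ is not zero, $b_{jk}\neq0$ for some $k$ that is either even and in $J_0$, or in $P'$.

If $J$ were infinite, then infinitely many $j_1,j_2,\ldots\in J-J_0$ would share the same $k$. Put $u_0=e_k\in\n$ or $u_0=v_k\in L_k$ accordingly, and $u_n=e_{j_n}\cdot u_{n-1}$. Then $f_{j_n}\cdot u_n=-b_{j_nk}u_{n-1}$, so all $u_n$ are non-zero, and their parities alternate. Thus $\n_{\bar0}$ would be infinite-dimensional, or $\widetilde V$ would have infinitely many vertices labelled $1$. Both are excluded.

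We prove (c). Let $X\in\mathcal X$. Since $V$ is connected and weak, $b_{ji}\neq0$ for some $i\in X$ and $j\in J$; that is, $\dim L_i>1$. If $X=\{i\}$ and $q_{ii}=\pm1$, we are done. Otherwise $X\cap P'=\emptyset$, so $\widetilde V_X$ is purely even. Its diagram is connected, and the basis vectors of each $L_k$ are pairwise twins. Lemma \ref{lem:twins}(c) leaves exactly the last three rows of Table \ref{tab:admissible}.
\end{proof}

\subsection{Blocks and points}

\begin{theorem}\label{thm:blocks}
Let $V$ be connected, of any rank, and assume that every $V_j$, $j\in J$, is a Jordan or super Jordan block. Then $\GK\toba(V)<\infty$ if and only if either $V$ is one of $\cyc_1$, $\cyc_2$, $\cyc_2'$, or $V$ satisfies {\rm(a)}, {\rm(c)} and {\rm(d)} of Definition \ref{def:admissible} together with:
\begin{enumerate}[leftmargin=*,label=\rm(b\arabic*)]
\item $J$ is finite and $(b_{jk})_{j,k\in J}$ is a Cartan matrix of finite type;
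\item for $j\in J$ and $k\in I-\{j\}$ we have $-b_{jk}\in\N_0$, and $b_{jk}$ is even if $V_j$ is a super Jordan block.
\end{enumerate}
In the second case $\GK\toba(V)=2|\Delta_+|+\sum_X\dd(X)$, where $\Delta_+$ is the set of positive roots of the Cartan matrix.
\end{theorem}

\begin{proof}
Lemma \ref{lem:cyclops} and Proposition \ref{prop:nonweak} settle the non-weak case. By Theorem \ref{thm:main}, it remains to translate (b). If $\g$ is finite-dimensional, then $(b_{jk})_{j,k\in J}$ is a generalized Cartan matrix whose rows of odd index have even entries \cite[Lemma 3.1]{HoS}. Its Weyl group permutes the roots of $\g$, so it is of finite type.

Conversely, in such a matrix of finite type an odd index can only be the short simple root of a component $B_n$, $n\ge1$. So $\g$ is a product of simple Lie algebras and superalgebras $\mathfrak{osp}(1|2n)$. The latter has $n^2$ even positive roots, so $\dim\n_{\bar0}=|\Delta_+|$. For such $\g$, the module $L_i$ is finite-dimensional exactly when (b2) holds for $k=i$ \cite[Theorem 8]{K}.
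\end{proof}

Here a purely even $L_i$ has dimension $2$ exactly when it is the natural module of a factor $\mathfrak{sl}_2$. It has dimension $3$ exactly when it is the adjoint module of a factor $\mathfrak{sl}_2$, or a fundamental module of a factor $\mathfrak{sl}_3$.

\begin{remark}\label{rem:compare}
In \cite{AAH1,AAH2} the Cartan matrix in (b1) is required to be diagonal. So every case in which $\g$ has a simple factor of rank $\geq2$ is missing there. The component T4 is also absent from the tables of both preprints, and $\cyc_2'$ is excluded by the definition of admissibility in \cite{AAH1}.
\end{remark}

\subsection{Examples}

\begin{example}
Let $\g$ be a simple Lie algebra and let $(M_i)_{i\in\N}$ be non-trivial finite-dimensional simple $\g$-modules. Take Jordan blocks joined according to the Cartan matrix of $\g$. Add points $i\in\N$ labelled $-1$, with all $\qt$ equal to $1$ and with $(b_{ji})_j$ the lowest weight of $M_i$. This $V$ belongs to the class considered in \cite{AAH2}, and $\GK\toba(V)=2|\Delta_+|$. For $\g\neq\mathfrak{sl}_2$ it is a counterexample to the main theorem there. Changing the label of the point $i$ to $1$ raises $\GK$ by $\dim M_i$.
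\end{example}

\begin{example}
Any Cartan matrix of a basic classical Lie superalgebra gives an admissible $V$ with $P=\emptyset$, the isotropic simple roots corresponding to pale blocks. For $\mathfrak{sl}(m|n)$, $m+n\geq 3$, we get $\GK=m(m-1)+n(n-1)$. For $\mathfrak{sl}(2|1)$ and $\mathfrak{osp}(3|2)$ we get $2$ and $4$, the values found in \cite{AAM} for sums of two components of dimension two.
\end{example}

\subsection{Domains and Hopf algebras with finite $\GK$}
The next statement needs no hypothesis on the components. It corrects \cite[Theorem 7.13]{AAH1} as a classification of domains.

\begin{coro}\label{cor:domains}
Let $V$ be a finite-dimensional Yetter-Drinfeld module over an abelian group, not of diagonal type, such that $\toba(V)$ is a domain with finite $\GK$. Then $V$ is as in \S\ref{subsec:class}, without pale blocks. Each connected component that is not of diagonal type has all $q_{ii}=\qt_{ik}=1$ and satisfies {\rm(b1)} and {\rm(b2)}.

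Conversely, the Nichols algebra of such a component is a domain, and its $\GK$ is $2|\Delta_+|+\sum_{i\in P}\dim L_i$.
\end{coro}

\begin{proof}
We may assume that the support of $V$ generates the group. Write $V=\oplus V_i$ with $V_i$ indecomposable of degree $g_i$. Then $g_k$ has a single eigenvalue $q_{ki}$ on $V_i$. As $\toba(V)$ is a domain, $q_{ii}\notin\G_\infty-\{1\}$. Let $\dim V_j\ge2$. The module $V$ degenerates to its semisimplification, in which $V_j$ gives twins. So $q_{jj}=1$ and $\qt_{jk}=1$ for all $k$, by Lemmas \ref{lem:degeneration} and \ref{lem:twins}.

Suppose that $g_j$ is the identity on $V_j$. Then some $g_k$ is not semisimple on $V_j$. Hence $V$ contains a weak braided subspace made of an even pale block and a point. Its module $L_k$ is the Fock module of a Heisenberg algebra, contradicting Corollary \ref{cor:GK}.

So $g_j$ is not the identity on $V_j$. If $\dim V_j\ge3$, then $V_j$ has a three-dimensional braided subspace on which $g_j$ has, or degenerates to, Jordan type $(2,1)$. This is a Jordan block and a point with $b_{ji}=2$, so $L_i$ is again infinite-dimensional. Thus $V_j$ is a Jordan block, and Theorem \ref{thm:blocks} applies. The only black vertex in Table \ref{tab:admissible} whose label is not in $\G_\infty-\{1\}$ is the one in the first row.

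Conversely, twist so that all $q_{ik}=1$. Then $R$ is an ordinary Hopf algebra generated by primitive elements, hence an enveloping algebra and a domain. So $\toba(V)$ is a domain. This is not affected by the twist, because $Q$ is an orderable group.
\end{proof}

Thus, up to twist, the non-diagonal part of such a domain is given by a semisimple Lie algebra and a finite-dimensional representation of it.

Finally, let $V$ be admissible with $I$ finite. Since $\Gamma$ stabilizes the generating subspace $V$, the bosonization $\toba(V)\#\ku\Gamma$ is a finitely generated pointed Hopf algebra of $\GK$ equal to $\GK\toba(V)+|I|$. In the situation of Corollary \ref{cor:domains} it is a domain.

\end{document}
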